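# A dichotomy for Steiner Forest on all minor-closed graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of edge-weighted Steiner Forest on every minor-closed class of graphs. The problem is NP-complete if the class contains one of six explicit families, and polynomial-time solvable otherwise. This gives a dichotomy for every finite set of forbidden subgraphs. We also classify both the weighted and the unweighted problem on $H$-subgraph-free graphs for every graph $H$. The unweighted classification was previously complete only for connected $H$.

## 1. Introduction

An instance of Steiner Forest consists of a graph $G$ with nonnegative integer edge weights $\omega$, and disjoint vertex sets of size at least two. Following [4], we call these sets *schools*. Their vertices are *terminals*. We seek a minimum-weight edge set that connects each school. This is equivalent to the formulation with terminal pairs.

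**Previous results.**

- The problem is polynomial on graphs of treewidth 2 (Bateni, Hajiaghayi and Marx [1]) and NP-hard on graphs of treewidth 3 ([1], Gassner [6]).
- It is fixed-parameter tractable in the vertex cover number [3, 5, 7] and in the feedback edge number [5].
- The unweighted problem is NP-hard on graphs excluding a finite set of subgraphs, unless that set contains a *tripod forest* [2, 8]. A tripod forest is a disjoint union of paths $P_r$ and subdivided claws $S_{h,i,j}$.
- Bodlaender et al. [3] began the classification for $H$-subgraph-free graphs. Eagling-Vose et al. [4] completed the unweighted classification for connected $H$ and left disconnected $H$ open.

**The six families.** Let $t\ge1$. All gadgets below are disjoint apart from their hubs.

- $\mathrm{Theta}_t$ has hubs $x,y$ and $t$ gadgets. A gadget is a path $acb$ with $a$ and $b$ adjacent to both hubs.
- $\mathrm{Bridge}_t$ has hubs $x,y$ and $t$ gadgets. A gadget is a path $xpqy$, two vertices $a,a'$ adjacent to $p,y$, and two vertices $b,b'$ adjacent to $x,q$.
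- $\mathrm{Diamond}_t$ has vertices $z,u_0,\dots,u_t$ and, for each $i\ge1$, two vertices $a_i,b_i$ adjacent to $u_{i-1},u_i,z$.
- $\mathrm{Cross}_t$ has levels $\{a_i,b_i\}$ for $0\le i\le t$, with all four edges between consecutive levels.

A *fork of type $(j;i,k)$* is an edge $ab$ with $a$ adjacent to hubs $i,k$ and $b$ adjacent to hub $j$. We call $j$ its *middle*.

- $\mathrm{Fork}_t$ has hubs $1,2,3$ and $t$ forks of each of the types $(3;1,2)$ and $(2;1,3)$.
- $\mathrm{Fork}'_t$ has hubs $0,1,2,3$ and $t$ forks of each of the types $(0;1,2)$, $(0;1,3)$ and $(0;2,3)$.

**Theorem 1.** Let $\mathcal C$ be a minor-closed class. If $\mathcal C$ contains all members of one of the six families, then Steiner Forest on $\mathcal C$ is strongly NP-complete. Otherwise it is solvable in polynomial time.

**Theorem 2.** For every finite set $\mathcal H$ of graphs, Steiner Forest on $\mathcal H$-subgraph-free graphs is polynomial-time solvable or NP-complete.

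Let $H^\circ$ be $H$ with its components on at most two vertices removed.

**Theorem 3.** Unweighted Steiner Forest on $H$-subgraph-free graphs is polynomial-time solvable if $H^\circ$ is a subgraph of one of
$$P_{11},\quad S_{1,3,6},\quad S_{2,2,7},\quad S_{2,3,5},\quad S_{2,4,4},\quad S_{3,3,4},$$
$$S_{2,2,5}+P_3,\quad S_{1,3,3}+S_{2,2,2},\quad S_{2,2,3}+S_{2,2,2},\quad 2S_{2,2,2}+P_3,$$
and NP-complete otherwise. The weighted problem has the same classification, except that it is NP-complete whenever $2S_{2,2,2}\subseteq H$.

The degree of the polynomial depends on the class. Five of our six reductions use weights, so we do not classify the unweighted problem on all minor-closed classes.

**Approach.** On bounded treewidth it suffices to find polynomially many vertex sets that tell apart any two trees of an optimal forest. We show that, after boundedly many vertices are deleted, the choice between two given trees is governed by submodular functions. Linear programming then recovers that choice.

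The dynamic program and the use of submodularity come from [1]. The Ramsey argument on lean tree decompositions is in the tradition of [14].

**Standard tools.**

- **(T1)** Excluding a planar minor bounds the treewidth [15]. On bounded treewidth, $\mathrm{MSO}_2$ properties are recognized by tree automata and hence decidable in polynomial time [11].
- **(T2)** Every graph has a minimum-width tree decomposition that is *lean* [10, 17]. This means that for any $k$-element subsets of two bags, either $k$ disjoint paths join the subsets, or two adjacent bags on the tree path between those bags share fewer than $k$ vertices.
- **(T3)** The convex hull of a union of polytopes has a linear description, with extra variables, whose size is the sum of their sizes plus a term polynomial in their number and dimension [9].
- **(T4)** Let $f$ be submodular on a product of finite chains, with $+\infty$ allowed. Among distributions with given marginals, $\mathbb E f$ is minimized by the *monotone coupling*, which gives every coordinate its $\theta$-quantile for one uniform $\theta\in[0,1]$. This follows by replacing incomparable points of the support by their meet and join; see [12, 13].

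The components of an edge set include its isolated vertices.

## 2. Hardness

Each instance below uses an explicit minor of a member of the family. Let $n$ be its number of vertices.

**Theta** (essentially [1]). By Schaefer's theorem [16], satisfiability of Boolean constraints $c\in\{a,b\}$ with constants is NP-complete. Use two gadgets for each constraint. The occurrences of each variable form a school. Put the occurrences of 0 in a school with $x$, and those of 1 in a school with $y$.

Every component of a feasible forest contains a hub. So a feasible forest with $n-2$ edges exists exactly when the constraints are satisfiable. This reduction is unweighted.

In the next four reductions, edges have weight $n$, except for *dear* edges of weight $n+1$. Every feasible forest has at most $h$ components, with $h=2,2,3,4$ respectively, and $h$ is attained. Hence an optimum has $h$ components and, subject to that, the fewest dear edges.

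**Diamond.** Reduce from Vertex Cover on cubic graphs. Let $a_i,b_i$ represent the ends of the $i$th edge. The representatives of each vertex form a school, and so does $\{u_0,\dots,u_t\}$. Edges not incident with $z$ are dear.

Two-component solutions correspond to vertex covers $C$, namely the schools joined to $u_0$. Such a solution has $t+3|C|$ dear edges.

**Cross.** Reduce from Max-Cut. Reserve a first, a middle and a last level. Their $a$-vertices form one school and their $b$-vertices another.

Before the middle level, place two consecutive levels named $v,w$ for each edge $vw$, and make the $aa$ and $bb$ edges between them dear. After the middle level, place one level for each vertex. The $a$-vertices of the levels named $v$ form a school, as do their $b$-vertices.

Every component meets the middle level. If there are two components, each has one vertex in every level. The $a$-schools then define an arbitrary cut, and each uncut edge costs two dear edges.

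In the two fork reductions, every component contains a hub, which we call the *value* of its vertices. A fork of type $(j;i,k)$ requires $a\in\{i,j,k\}$ and $b\in\{a,j\}$. We give a school a *list* by adding to it a new vertex adjacent to exactly the listed hubs.

**Fork.** Reduce from Vertex Cover. For each vertex $v$, take schools $C_v$ and $A_v$ with lists $\{1,2\}$ and $\{1,3\}$. The list edge from $C_v$ to 2 is dear. For each edge $e=uv$, take a school $B_e$ with list $\{2,3\}$. Use forks of type $(3;1,2)$ on $(a,b)=(C_u,B_e)$, and of type $(2;1,3)$ on $(A_v,B_e)$ and $(A_v,C_v)$.

If $B_e=2$, then $C_u=2$. If $B_e=3$, then $A_v=3$ and so $C_v=2$. Thus $\{v:C_v=2\}$ is a vertex cover. Conversely, every cover arises by setting $(C_v,A_v)=(2,3)$ on the cover and $(1,1)$ elsewhere.

**Fork′.** Reduce from Vertex Cover on cubic graphs with a given proper colouring by $1,2,3$; Brooks' theorem supplies the colouring. A vertex of colour $i$ is a school with list $\{0,i\}$, and its list edge to 0 is dear. An edge $uv$ with colours $i,k$ is a school with list $\{i,k\}$. This school occupies $a$ in two forks of type $(0;i,k)$, whose $b$-vertices belong to $u$ and $v$. These forks can be satisfied exactly when $u=0$ or $v=0$.

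**Bridge.** Reduce from Max-Cut. For each of the two orientations $(u,v)$ of each edge, use a gadget with $a$ in the school of $u$ and $b$ in the school of $v$. In each gadget, $\{p,b'\}$ and $\{q,a'\}$ are also schools. Choose $L>t$. Give $pq$ weight $2L-1$ and all other edges weight $L$.

The only possible component without a hub is a set $\{p,q,a',b'\}$. Its gadget then costs $6L-1$, with $a$ joined to $y$ and $b$ to $x$. Otherwise a gadget costs at least $6L$, and $6L$ is attainable for any assignment of $a,b$ to hubs. A gadget joining $x$ to $y$ costs at least $7L$, which is never optimal. So the optimum is $6Lt$ minus the maximum cut. ∎

## 3. Uncrossing two forests

A *cell* is a graph $W$, possibly with parallel edges, with disjoint root sets $R_X,R_Y$. A *solution* is an edge set in which $R_X$ lies in one component $X$ and $R_Y$ in another component $Y$. We call $X,Y$ its *sides*; an empty root set has an empty side. A *bond* is a partition of $V(W)$ into connected sets $X\supseteq R_X$ and $Y\supseteq R_Y$.

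For two solutions or bonds, write $XY=X_1\cap Y_2$, and define $XX$, $YX$, $YY$ likewise.

*Rooted minors* arise by deleting edges and non-roots, and by contracting edges that do not join opposite roots. We use four *patterns*:

- the *theta* and the *bridge* are $\mathrm{Theta}_1$ and $\mathrm{Bridge}_1$ with root sets $\{x\},\{y\}$;
- the *diamond* is $\mathrm{Diamond}_1$ with root sets $\{u_0,u_1\},\{z\}$, in either order;
- the *cross* is $\mathrm{Cross}_1$ with root sets $\{a_0,a_1\},\{b_0,b_1\}$.

A cell is *good* if it has no bridge as a rooted minor and satisfies the following condition.

> **(L)** For any two bonds of any subgraph containing the roots, $XX$ and $YY$ are connected in that subgraph.

Condition (L) excludes the theta. Goodness is preserved by taking rooted minors and by enlarging nonempty root sets. Cells with an empty root set count as good.

**Lemma 4.** A cell with at most two roots on each side, and with none of the four patterns as a rooted minor, is good.

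*Proof.* Take a minimal rooted minor violating (L), with two violating bonds. By minimality, $XX,XY,YX,YY$ are independent sets and $X_1,Y_1,X_2,Y_2$ induce trees. We have $|XX|+|YY|\ge3$, which forces $XY$ and $YX$ to be nonempty.

Suppose $a\in XY$ is a leaf of $Y_2$. Move it to $X_2$. The new pair of bonds has an edge inside $XX+a$ that can be contracted, so by minimality this pair does not violate (L). Hence $YY=\{y\}$ and $a$ is adjacent to all of $XX$.

If there are two $X$-roots, then $a$, $y$ and the path between these roots in $X_2$ give a diamond. If there is one, a two-edge path from it in $X_2$ gives a theta. By symmetry, no vertex of $XY\cup YX$ is a leaf of any of the four trees. In particular, $|XX|,|YY|\ge2$.

If a non-root in $XX$ is a leaf of $X_1$, move it to $Y_1$. Then $YY$ stays disconnected and $YX$ gains an edge that can be contracted, contradicting minimality. By symmetry, all four trees are paths between roots.

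Take roots $u\in XX$ and $v\in YY$. Then $u$ has a neighbour in $YX\subseteq Y_1-v$, and $v$ has one in $XY\subseteq X_1-u$. The sets $\{u\}$, $X_1-u$, $\{v\}$, $Y_1-v$ form a cross. ∎

### The structure of good cells

Let $W$ be connected and good, with a solution and with roots on both sides. The sides of every solution extend to a bond. By (L), there are a smallest $X$-side $X_0$ and a smallest $Y$-side $Y_0$ among bonds. The graphs $W_X=W-Y_0$ and $W_Y=W-X_0$ are connected and contain the respective sides of every solution.

Vertices outside $X_0\cup Y_0$ are *flexible*. They induce the *flexible components*, each of which has neighbours in both $X_0$ and $Y_0$.

*Normalize* $W$ by making a root of every vertex that lies on the same side in all solutions. Take the finest partition of $E(W)$ that keeps two edges together whenever they share a non-root or lie on a common cycle of $W_X$ or $W_Y$. Its classes, viewed as subgraphs, are the *units*.

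**Lemma 5.**

(a) Units are connected and meet only in roots. A path of $W_X$ or $W_Y$ with both ends in a unit lies in that unit.

(b) Each unit meets at most one flexible component. An edge between $X_0$ and $Y_0$ is a unit by itself.

(c) Each unit, with the roots it contains, is a good cell. The solutions of $W$ are exactly the unions of one solution from each unit.

*Proof.* Let $v\in X_0$ be a non-root. Then $R_X$ lies in one component $J$ of $W_X-v$. The connected graph $W_X-J$ has no neighbour in $Y_0$, since otherwise $J$ would be the $X$-side of a bond and would miss $v$. So $v$ has no neighbour in $Y_0$, and all flexible vertices lie in $J$. By symmetry, every edge between $X_0$ and $Y_0$ joins two roots.

Next, no cycle $O$ of $W_X$ meets two flexible components. Otherwise, in each of the two take a shortest path from $O$ to $Y_0$, starting at $a$ and $a'$ respectively. Form a subgraph from $O$, these paths, $W[Y_0]$, and a spanning forest of $W[X_0]$ with exactly one vertex of $O$ in each tree. Both $(X_0\cup V(O))-a$ and $(X_0\cup V(O))-a'$ are $X$-sides of bonds of this subgraph. Their intersection is disconnected, contradicting (L).

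Apply the rule defining units to $W_X$ alone. Each resulting class is a connected union of blocks. Suppose a class contains vertices of different flexible components, and choose two such vertices as close as possible. They lie on no common cycle, so some vertex of the class separates them in $W_X$. This vertex is not a root, by the rule. It is not a non-root of $X_0$, by the first paragraph. It is not flexible, by our choice. This is a contradiction.

The same holds for $W_Y$. So a unit is an $X_0$–$Y_0$ edge, a class without flexible vertices, or the union of the two classes containing one flexible component. This gives (a) and (b).

By (a), solutions restrict to solutions of units. The converse follows by cutting paths at roots. A unit with roots on both sides is a rooted minor of $W$: contract the sides of a solution in the other units and delete the rest. ∎

Let $N$ be obtained from $W$ by contracting $X_0$ to $x$ and $Y_0$ to $y$. A *chain* is a connected set $A$ of flexible vertices with one or more designated *joints*, each separating $x$ from $y$ in $N[A+x+y]$.

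Order the joints from left to right, with $x$ before them and $y$ after them. The remaining vertices of $A$ can be grouped into *beads*, possibly empty, each attached only to two consecutive members of this sequence. The beads and joints are the *positions* of the chain.

**Lemma 6.** Suppose $W$ is a single unit with flexible component $C$. Then one of the following holds.

- $C$ is a chain.
- $C$ splits into a top and a bottom chain. The edges between them, called *rungs*, can be listed as $p_1q_1,\dots,p_mq_m$ weakly from left to right on both chains. The joints are the ends of the rungs.

In either case, no solution has a vertex of $X$ at a later position of a chain than a vertex of $Y$.

*Proof.* If a vertex separates $x$ from $y$ in $N$, use it as the only joint. The last assertion is then immediate.

Otherwise take internally disjoint $x$–$y$ paths $P,Q$. For any such choice, a path between their interiors with no inner vertex on $P\cup Q$ is a single edge, since there is no theta. These edges are the rungs. Deleting them splits $C$ into two connected sets.

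Each rung end $p\in P$ is a joint. Otherwise we could reroute $P$ within its set to avoid $p$, and obtain a connecting path with inner vertex $p$.

Suppose $pq'$ and $p'q$ are rungs with $p$ before $p'$ and $q$ before $q'$. Put $a=p$ and $b=q$. Contract the part of $P$ after $p$ up to $p'$ to $c$, the part of $Q$ after $q$ into $y$, and the initial parts of both paths into $x$. This is a theta, so rungs do not cross.

Finally, replace each bead by one vertex adjacent to its two ends. The result is a cycle with noncrossing chords. A violation of the last assertion would give two disjoint paths whose ends alternate on this cycle, which is impossible. ∎

**Lemma 7 (uncrossing).** Let $F_1,F_2$ be solutions of a good cell. Their multiset union can be partitioned into solutions $F^+,F^-$ such that:

1. vertices connected in both $F_1$ and $F_2$ are connected in both $F^+$ and $F^-$;
2. $XY\cup YX$ lies on the $X$-side of $F^+$ and on the $Y$-side of $F^-$.

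*Proof.* Induct on the number of edges. If $XY$ or $YX$ is empty, take $F_1,F_2$ in the appropriate order. Otherwise we may assume that $W$ has edge set $F_1\cup F_2$, is connected, and has root sets $XX,YY$. It is then normalized.

If there are several units, apply induction to each. Property 2 follows, and so does property 1 for vertices in the same one of $XX,XY,YX,YY$. In any other instance of property 1, one of the two components has no root and so lies in one unit. By Lemma 5(a), both connecting paths lie in that unit.

Now let $W$ be a single unit, and apply Lemma 6.

*Step 1: locating the sides.* The connected sets $X_1\cup Y_2$ and $X_2\cup Y_1$ both join $X_0$ to $Y_0$, and they share only roots. So no flexible vertex separates $X_0$ from $Y_0$, and there are two chains.

The ends of a rung do separate $X_0$ from $Y_0$, so each of the two sets contains one end. If the rung belongs to $F_2$, it cannot lie in $X_2$ or $Y_2$, because one end would then be a root. So it lies in a rootless component of $F_2$, with one end in $X_1$ and one in $Y_1$.

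By symmetry, assume some rung belongs to $F_2$. It separates $X_2$ from $Y_2$, so no rung joins $X_2$ to $Y_2$. Hence every rung belongs to $F_2\setminus F_1$. Name the chains so that $p_m\in X_1$. Since $F_1$ uses no rung, all $p_k$ lie in $X_1$, and therefore all $q_k$ lie in $Y_1$.

*Step 2: two rungs in one component of $F_2$.* Such a component contains consecutive rungs, say $k$ and $k+1$. Contract the top bead between them, with its joints, to a vertex $p$; if $p_k=p_{k+1}$ there is nothing to contract. Do the same on the bottom to obtain $q$. Keep one rung $pq$ and apply induction.

Give both rungs and the $F_2$-edges of the two beads to the result containing $pq$. These edges connect all ends of the two rungs. Give the $F_1$-edges of the beads to the other result. These connect $p_k$ to $p_{k+1}$ and $q_k$ to $q_{k+1}$. So connectivity outside the beads is as in the contracted cell.

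A bead vertex joined to an end of its bead in both $F_1$ and $F_2$ behaves like that end. For any other bead vertex, one of its two components lies inside the bead. Property 1 then concerns two vertices of the bead, and it holds because both results connect the ends of the bead. The beads avoid $X_2\cup Y_2$, so property 2 is unaffected.

*Step 3: the remaining case.* Now the rungs lie in distinct components $K_1,\dots,K_m$ of $F_2$. Deleting the rungs leaves a normalized cell whose flexible components are the two chains. These lie in different units.

Split the top unit at $p_m$ into a left part $P_L$ and a right part $P_R$. Split the bottom unit at $q_1$ into $Q_L$ and $Q_R$. Call these four subgraphs and the other units *parts*. By Step 1, $XY\subseteq V(P_R)$ and $YX\subseteq V(Q_L)$.

View $P_R$ as a cell with $X$-root $p_m$, and $Q_L$ as a cell with $Y$-root $q_1$. Both are good: they arise by contracting $X_1$ in $P_L$ and $Y_1$ in $Q_R$, respectively. Consider the conditions
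$$(\mathrm A)\ \ X_1\cap K_1\text{ meets }Q_L,\qquad (\mathrm B)\ \ Y_1\cap K_m\text{ meets }P_R.$$

Suppose $m=1$ and both hold. In the cell $Q_L$, the two solutions then have vertices of both types $XY$ and $YX$. Extend the solutions to bonds. By (L), both same-side intersections are connected. So $Q_L$ has a rooted minor consisting of two two-edge paths from its $X$-roots to $q_1$. Similarly, $P_R$ has two such paths from $p_1$ to its $Y$-roots.

Contract $X_2$ and $Y_2$ in the other parts. Add the rung and the $F_1$-paths from $p_1$ to $X_2$ in $P_L$ and from $q_1$ to $Y_2$ in $Q_R$. We obtain a bridge, a contradiction.

Now distribute the edges as follows.

| Edges | To $F^+$ | To $F^-$ |
|---|---|---|
| $P_L$ and the other units | $F_1$ | $F_2$ |
| $Q_R$ | $F_2$ | $F_1$ |
| $P_R$ and $Q_L$ | by induction | by induction |

Give the first rung to $F^-$ if (A) holds. Give all remaining rungs to $F^+$. Thus (B) implies that $F^+$ has the last rung.

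Both results connect each root set. In $F^+$, no joint reaches a $Y$-root within $P_R$ or $Q_R$. In $F^-$, no joint reaches an $X$-root within $P_L$ or $Q_L$. So both are solutions. Property 2 follows by induction, since $F^+$ joins every $p_k$ to $R_X$ and $F^-$ joins every $q_k$ to $R_Y$.

For property 1, consider two vertices in a component $J$ of $F_1$ and a component $K$ of $F_2$. The case where both components have roots is settled.

If one of $J,K$ contains neither a root nor a joint, it lies in a single part. Both connecting paths stay in that part. For sides this follows from Lemma 5(a), and a component $K_k$ has only one vertex through which it can leave the part. So both results connect the two vertices.

By symmetry, the remaining case is $J=X_1$ and $K=K_k$. A vertex of $J\cap K$ in $P_L$ or $P_R$ is joined to $p_k$ within that part by both $F_1$ and $F_2$, and hence by both results. Any other vertex of $J\cap K$ lies in $Q_L$, so $k=1$ and (A) holds. Then $F^+$ joins it to $R_X$ and so to $p_1$. Also $F^-$ joins it to $q_1$ and, through the first rung, to $p_1$. ∎

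## 4. Optimizing over a good cell

In this section the treewidth is bounded by a constant. Goodness, normalization and the sets $X_0,Y_0$ can be computed by (T1).

Give a cell weights and schools, some of which are *marked*. Let $\alpha$ assign a side to each marked school. A *solution for $\alpha$* connects every unmarked school and puts each marked school on its assigned side. Let $f_W(\alpha)$ be the minimum weight of such a solution. By Lemma 7, **$f_W$ is submodular when $W$ is good.**

A set $Z$ *separates $K$ from $K'$* if it contains all terminals of $K$ and none of $K'$. An edge set is *$\mathcal Z$-separated* if each ordered pair of its components is separated by a member of $\mathcal Z$. The next lemma is a variant of the dynamic program in [1].

**Lemma 8.** Given any cell, $\alpha$ and $\mathcal Z$, we can find in polynomial time a solution for $\alpha$ that is no heavier than any $\mathcal Z$-separated one. The algorithm may fail only if no $\mathcal Z$-separated solution for $\alpha$ exists.

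*Proof.* Add one root from each nonempty side to all bags. Run the usual connectivity dynamic program, whose state includes the partition $\sigma$ of the bag induced by the final solution. Requirements on the sides are conditions on $\sigma$.

A school is *active* on the smallest subtree containing all bags that meet it. Extend the state by a map from active schools to blocks of $\sigma$. Require terminals in the bag to lie in their school's block, and require the blocks of a school at adjacent nodes to intersect. These conditions can be met exactly when every school is connected.

For a $\mathcal Z$-separated solution, the map is determined by one member of $\mathcal Z$ for each pair of blocks. Keep only these polynomially many maps. ∎

**Lemma 9.** Given a connected good cell $W$ and a family $\mathcal Z$, we can construct in polynomial time a linear description, with extra variables, of a polytope $Q$ of pairs $(z,c)$. Here $z$ gives a distribution on $\{X,Y\}$ for each marked school. The polytope has two properties.

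- *Soundness:* if $(z,c)\in Q$, then some random $\alpha$ with marginals $z$ has $\mathbb E f_W(\alpha)\le c$.
- *Completeness:* if a solution $F$ for $\alpha$ is $\mathcal Z$-separated, except possibly for the pair of its two sides, then $(\alpha,c)\in Q$ for some $c\le\omega(F)$.

*Proof.* We recurse on triples $(W,\Phi,Z)$, where $\Phi$ and $Z$ are vertex sets. Completeness is required only for solutions with $X\setminus\Phi\subseteq Z$ and $(Y\setminus\Phi)\cap Z=\emptyset$. Initially $\Phi=V(W)$.

If $W$ has no solution, return the empty polytope. If a root set is empty, $\alpha$ is determined and we return the point given by Lemma 8. Otherwise normalize $W$, and let $\varphi$ be the number of flexible vertices in $\Phi$.

*Case $\varphi=0$.* The set $Z'=X_0\cup(Z\setminus Y_0)$ contains $X$ and avoids $Y$, so it determines $\alpha$. Apply Lemma 8 with $Z'$ and its complement added to $\mathcal Z$. Return the resulting point, if any.

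*Several units.* Mark also every school that meets several units, since it must be joined to a root. Recurse on the units. Require equal marginals for shared schools, add the costs, and project away the newly marked schools. Lemma 5 gives completeness. For soundness, (T4) shows that the monotone coupling is optimal for all units at once.

*One unit.* Choose a chain holding at least $\varphi/2$ of the counted vertices. Choose a median position $\beta$, so that at least $\varphi/4$ of them lie at or before $\beta$, and at least $\varphi/4$ at or after $\beta$. By Lemma 6, each solution satisfies one of the following.

1. $X$ avoids $\beta$ and all later positions. Remove these positions from $\Phi$ and $Z$.
2. $Y$ avoids $\beta$ and all earlier positions. Remove these positions from $\Phi$ and add them to $Z$.
3. $\beta$ is a bead meeting both sides. Its left end is then $x$ or lies in $X$, and its right end is $y$ or lies in $Y$. Make these ends roots. Treat the strictly later positions as in 1 and the strictly earlier ones as in 2.

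Return the convex hull of the resulting polytopes, using (T3). Adding roots only restricts the solutions, so soundness is preserved.

It remains to bound the size. Let $b$ be the number of counted vertices in $\beta$, and put $\psi=\min(3\varphi/4,\varphi-b)$. Options 1 and 2 leave at most $\psi$ counted vertices. In option 3, each new flexible component lies inside $\beta$ or avoids it. So the new units form two groups, holding at most $b$ and at most $\psi$ counted vertices.

Regard this splitting into units as part of the same step. The fifth powers of the new values of $\varphi$ then sum to at most
$$b^5+3\psi^5\le\varphi^4\bigl(b+3(3/4)^4(\varphi-b)\bigr)\le\varphi^5 .$$
The case of several units does not increase this sum either. So each recursion level has at most $|V(W)|^5$ calls with $\varphi>0$. Each step reduces the number of edges, the number of non-roots, or $|\Phi|$, and increases none of them. The recursion therefore has polynomial size. ∎

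## 5. Graphs excluding the six families

Fix $t$, and let $G$ be a 2-connected graph with none of the six graphs of index $t$ as a minor. Since $\mathrm{Theta}_t$ is planar, $G$ has treewidth at most a constant $w$. Fix a forest $F$ in $G$, and call its components *labels*.

A *piece* is a connected vertex set $D$. Write $E(D)$ for the edges with an end in $D$. The piece is *passed* if $F\cap E(D)$ joins two vertices of $N(D)$. As $F$ is acyclic, at most $|B|$ components of $G-B$ are passed, for any vertex set $B$.

We need two kinds of pieces.

- A piece $D$ is *pure* if $N(D)$ consists of one or two vertices from each of two labels, and its *cell* is good. This cell has edge set $E(D)$, and its root sets are the two parts of $N(D)$. Two roots on the same side are identified unless $F\cap E(D)$ joins them.
- A *fork piece of type $(j;i,k)$* has $|D|\ge2$ and $N(D)=\{i,j,k\}$. A single vertex $a$ is the only neighbour in $D$ of $i$ and of $k$. Its *leg*, the cell $G[D+j]$ with root sets $\{a\},\{j\}$, is good.

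By 2-connectivity, a fork piece contains a fork of its type as a minor. A type is *heavy* if $G$ has at least $M$ fork pieces of that type, where $M=M(t)\ge10$ is chosen in Lemma 10. A piece is *simple* if it is pure or is an unpassed fork piece of heavy type.

A *triple* $(J;I,K)$ consists of three distinct labels containing the vertices $j,i,k$ of a heavy type. The *system* of a pair $e$ of labels is built by repeatedly adding a triple that contains $e$ or shares two labels with an earlier triple. The *pairs of the system* are $e$ and the pairs contained in its triples.

**Lemma 10.** For large enough $M$, every system has fewer than $R=R(t)$ triples. Its pairs can be oriented so that each triple is ordered as $I<J<K$ or $K<J<I$.

*Proof.* Choose $R$ so that any tree-like gluing of $R$ triangles along pairs has a pair in $t$ triangles, or has depth at least $2t$ from its initial pair. Consider the first $R$ triples added, or all of them if there are fewer.

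For each triple, choose many unpassed fork pieces avoiding all the at most $3R$ attachment vertices. These pieces are disjoint. Their removal leaves attachment vertices with the same label connected in $F$. So, for large $M$, we obtain a minor with one hub for each label and as many forks for each triple as we need. Contracting a spare fork *merges* any two hubs of its triple.

We claim that each added triple introduces a new label. Suppose the first failure is a triple on $p,q,r$, added along the pair $pq$. Take a shortest sequence $\tau_1,\dots,\tau_m$ of earlier triples, consecutive ones sharing a pair, with $p,q\in\tau_1$ and $r\in\tau_m$. If $m=1$, we have two different middles on the same three hubs, which gives $\mathrm{Fork}_t$.

Otherwise write $\tau_1=\{p,q,s\}$, and assume by symmetry that $\tau_2$ contains $p,s$. By minimality, no later shared pair lies inside $\tau_1$. We can therefore merge all labels of $\tau_2,\dots,\tau_m$ outside $\tau_1$ into one hub $z$. We now have triples on $pqs$, $pqz$ and $psz$.

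Merging any two of $q,s,z$ makes two of these triples coincide. Their middles must then agree, or we get $\mathrm{Fork}_t$. If $pqs$ has middle $q$, this forces $pqz$ to have middle $q$ and $psz$ to have middle $z$. These two disagree when $q$ and $s$ are merged. By symmetry all three middles are $p$, which gives $\mathrm{Fork}'_t$. This proves the claim.

So the triples are glued in a tree-like way, and an orientation of $e$ extends one triple at a time. A pair in $t$ triples gives $\mathrm{Theta}_t$: use the third label as $c$ and two contracted forks as $a,b$.

Along a branch of $2t$ triples, each new label replaces one member of the current pair. Colour the initial pair with two colours, and give each new label the colour of the label it replaces. One colour receives at least $t$ new labels. Merge the other colour into one hub. This gives $\mathrm{Diamond}_t$. Hence there are fewer than $R$ triples. ∎

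Fix a set $\Lambda$ of at most $r$ labels and a set $S_0$ of at most $r$ vertices. A piece is *tame* if it avoids $S_0$ and at least one of the following holds:

- it is a single vertex;
- it is simple;
- its neighbourhood meets at most one label of $\Lambda$.

The constants below depend only on $t$ and $r$.

**Lemma 11.** If $|B|\le w+1$, then $G-B$ has at most $c_1$ components that are not tame.

*Proof.* It suffices to count the components $D$ with a fixed neighbourhood that avoid $S_0$ and have $|D|\ge2$. If $|N(D)|=2$ and $D$ is not tame, its cell contains a theta or a bridge by Lemma 4. There are fewer than $2t$ such components.

Let $|N(D)|\ge3$. By 2-connectivity there are two disjoint edges between $D$ and $N(D)$. Split $D$ into two connected sets, each containing the end of one of these edges. Every further neighbour of $D$ is adjacent to one of the two sets.

If $|N(D)|\ge4$, four neighbours are divided three to one, or two to two. The first division supplies all three fork types of $\mathrm{Fork}'_t$. The second supplies types $(j;i,k)$ and $(k;j,l)$, which are the types of $\mathrm{Fork}_t$ after $l$ is merged with $i$. So there are boundedly many such components.

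Let $|N(D)|=3$. Only boundedly many components contain forks with two different middles. Suppose $j$ is the only middle. Then there are no disjoint edges from $i$ and $k$ into $D$, so $i$ and $k$ have the same unique neighbour $a$. If the leg is not good, contracting $ai$ gives a theta or bridge between $i$ and $j$. This too happens boundedly often.

The remaining components are fork pieces. At most $3M+3$ of them are passed or of a type that is not heavy. ∎

**Lemma 12.** There is a set $S\supseteq S_0$ with $|S|\le c_2$ such that every component of $G-S$ is tame.

*Proof.* Root a lean tree decomposition of width at most $w$. For each node, take the vertices that occur only in its subtree, and call the components they induce *regions*. Regions form a laminar family, and each has at most $w+1$ neighbours. The *children* of a region $D$ are its maximal proper subregions. They are the components left after deleting one bag from $D$.

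Call $D'\subsetneq D$ a *shortcut* from $D$ if

- $D'$ is a region with $|N(D')|=|N(D)|$;
- no region between them has fewer neighbours;
- all components of $D\setminus N[D']$ are tame.

Set $\gamma(D)=0$ for tame regions. For other regions, let $\gamma(D)$ be the minimum of $1+\sum_{D'\text{ child}}\gamma(D')$ and the values $1+\gamma(D')$ over shortcuts. Deleting at most $(w+1)\gamma(V(G))$ vertices leaves only tame components. So it suffices to bound $\gamma(V(G))$.

Follow a minimizing choice, always passing to the shortcut or to a child of largest $\gamma$. At each step $\gamma$ strictly decreases. By Lemma 11, it falls from $g$ to at least $(g-1)/c_1$. If $\gamma(V(G))$ is large, this gives a long sequence of regions.

This sequence has a long subsequence $D_1\supset D_2\supset\cdots$ with equal neighbourhood size $k$ and no smaller neighbourhood in between. By (T2), there are $k$ disjoint paths, called *rails*, from the first neighbourhood to the last. Each meets every $N(D_i)$ exactly once.

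For $i<j$, the *slice* $(i,j)$ is the subgraph induced by $N[D_i]\setminus D_j$. Each rail meets it in a subpath, and the *ends* of these subpaths make up $N(D_i)\cup N(D_j)$. Two rails are *adjacent* in the slice if it has a path between them with no inner vertex on a rail. Colour $(i,j)$ by the following bounded information:

- which rails are trivial (a single vertex), and which are adjacent;
- which label of $\Lambda$, if any, contains each end;
- for each rail, whether $F$ joins its ends within the slice;
- for each two rails, which patterns occur rooted at their ends when the other rails are deleted;
- whether $D_i\setminus N[D_j]$ meets $S_0$, and whether it has a component that is not tame and is adjacent only to trivial rails.

By Ramsey's theorem, pass to a long subsequence in which all slices have the same colour. We make three observations.

First, neither event in the last item occurs, by Lemma 11 and $|S_0|\le r$.

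Second, no pattern occurs. Copies in consecutive slices would join up to form $\mathrm{Theta}_t$, $\mathrm{Bridge}_t$, $\mathrm{Diamond}_t$ or $\mathrm{Cross}_t$.

Third, a nontrivial rail $P$ is adjacent to at most one other rail. Otherwise contract two adjacent rails to $x$ and $y$. In each of many well-separated slices, the segment of $P$ with its connections gives a set adjacent to both $x$ and $y$. Use these sets in pairs as $a,b$, and the segment of $P$ between them as $c$. This gives $\mathrm{Theta}_t$.

We claim that every component $D$ of $D_i\setminus N[D_j]$ is tame. We may assume that $D$ is adjacent to an end of a nontrivial rail $P$, and that $N(D)$ meets two labels of $\Lambda$.

Let $Q$ be the rail adjacent to $P$, if there is one. The *strand* consists of the segments of $P$ and $Q$, together with the components of the slice minus the rails that attach to $P$, or to $Q$ if $Q$ is nontrivial. By the third observation, the strand meets the rest of $G$ only at the ends of $P$ and $Q$. It contains $D$. Hence $Q$ exists, all ends of $P$ lie in one label $X$, and all ends of $Q$ lie in another label $Y$.

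Take three successive ends $u_1,u_2,u_3$ of $P$, and follow the $F$-path from $u_2$ towards $u_1$. Until it reaches another end, it stays in one of the two strands at $u_2$. That end lies in $X$, so it is $u_1$ or $u_3$. As all slices have the same colour, $F$ joins the ends of $P$ in every slice, and it does so within the strand. The same holds for $Q$.

The cell of $D$ is therefore a rooted minor of its strand: contract whichever of these two $F$-paths avoid $D$. By the second observation and Lemma 4, $D$ is pure. This proves the claim.

Thus $D_3$ is a shortcut from $D_1$, so $\gamma(D_1)\le1+\gamma(D_3)$. This contradicts $\gamma(D_1)>\gamma(D_2)>\gamma(D_3)$. ∎

## 6. The algorithm

Each family is increasing under the minor relation. So a minor-closed class that contains none of them entirely excludes all six graphs of some index $t$.

We may assume $G$ is 2-connected, by projecting terminal pairs to blocks. Number the edges $e_1,\dots,e_m$, and replace $\omega(e_i)$ by $2^m\omega(e_i)+2^{i-1}$. The optimum $F$ is now a unique forest, and the weight of an edge set determines that set. Apply Section 5 to this unknown forest.

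Starting with $\mathcal Z=\emptyset$, we perform $n$ *rounds*. Each adds $n^{O(1)}$ sets to $\mathcal Z$, a bound independent of $|\mathcal Z|$.

**Claim.** Let $D$ be $V(G)$ or a simple piece. After $|D|$ rounds, $\mathcal Z$ separates, in both directions, any two labels of which at least one is contained in $D$.

For $D=V(G)$, the claim lets Lemma 8, with no roots, find $F$. This completes the proof of Theorem 1.

We prove the claim by induction on $|D|$, defining a round along the way. Let $e=\{K,K'\}$ be such a pair of labels.

**Step 1: every pair of the system of $e$ has a label contained in $D$.**

This is trivial for $D=V(G)$. For simple $D$, it suffices to show that no triple has exactly one label contained in $D$.

Suppose one does, and let $h$ be its attachment vertex in that label. Choose two of its unpassed fork pieces that avoid $N(D)$ and, if $D$ is a fork piece, the vertex $a$ of $D$. Both lie in $D$. The other two attachment vertices then lie on opposite sides of the solution that $F$ induces on the cell or leg of $D$. The two fork pieces and $h$ form a theta, contradicting goodness.

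**Step 2: selecting a subproblem.**

Let $\Lambda$ consist of $K$, $K'$ and the labels in the system of $e$. Let $S_0$ consist of $N(D)$ and one vertex from each label in $\Lambda$. Take $S$ from Lemma 12, and add to it all passed one-vertex components of $G-S$. Its size remains bounded.

For a component $C$ of $G-S$, let $\ell(C)$ be the set of labels meeting $N(C)$. Call $C$ *relevant* if $|C|\ge2$ and $\ell(C)$ contains a pair of the system. A relevant component is simple, and all pairs in $\ell(C)$ belong to the system. By Step 1, it is a proper subset of $D$, so the induction hypothesis applies to it.

A school is *external* if it is not contained in one component of $G-S$. Its *list* consists of the labels that lie in $\ell(C)$ for every component $C$ it meets, and that contain all its vertices in $S$.

*Select* an external school if it meets a relevant component, or if it meets no component with at least two vertices. The *selected components* are the relevant ones and the one-vertex components in selected schools. Let $E^*$ be the union of their sets $E(C)$.

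If a selected school meets an unselected component, its list has just one label. Indeed, the school also meets a relevant component, so two listed labels would make the unselected component relevant.

**Step 3: the cost functions.**

For each selected component $C$, we define a function $f_C$ of the labels assigned to the external schools meeting $C$. We also construct a polytope that is sound for $f_C$ and complete for $F\cap E(C)$.

If $C$ is a single vertex, $f_C$ is the weight of a cheapest edge to the assigned label. The polytope is explicit.

If $C$ is pure, use its cell with the external schools marked. Lemma 9 gives the polytope. The induction hypothesis supplies the separators needed for completeness.

Otherwise $C$ is a fork piece of type $(j;i,k)$, with labels $J,I,K''$ on $j,i,k$. Identify boundary vertices with equal labels. Define $f_C(\alpha)$ as the minimum weight of an edge set that joins external terminals to their assigned labels, connects the internal schools, and joins no two different labels.

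Suppose $\alpha$ uses $I\ne J$. Then $a$ is joined to $I$, and $\alpha$ can use only $I$ and $J$. Its cost is that of the leg plus the cheapest edge from $a$ to $I$. At the all-$J$ assignment, $f_C$ is at most this expression. Lowering the value at the top or bottom of a lattice preserves submodularity. So $f_C$ is submodular on $\{I,J\}$-assignments, and likewise on $\{J,K''\}$-assignments.

If the three labels are distinct, Lemma 10 puts $J$ in the middle. Assignments of the two kinds are then comparable. Hence $f_C$ is submodular in all cases.

For the polytope, take the convex hull of the at most two shifted leg polytopes and one all-$J$ point. Compute this point by Lemma 8, after deleting the boundary vertices whose label is not $J$. Completeness again follows from the induction hypothesis.

**Step 4: a linear program recovers $F\cap E^*$.**

We claim that, over assignments respecting the lists,
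$$\min_\alpha\sum_{C\text{ selected}}f_C(\alpha)=\omega(F\cap E^*).$$
The forest $F$ gives "$\le$".

Conversely, replace $F\cap E^*$ by edge sets attaining the values $f_C(\alpha)$. Every connection that $F$ makes between vertices of $S$ survives. This is because the only passed selected components are pure, and their cells require the same connections. Selected schools that meet unselected components keep their unique listed label. Unselected external schools meet no selected component. So the new edge set is feasible, and the optimality of $F$ gives "$\ge$".

Form a linear program with a distribution on the list of each selected school and a matching point in each polytope. Minimize the sum of the costs. By completeness, the value is at most $\omega(F\cap E^*)$.

Lemma 10 gives consistent orders in which all relevant functions are submodular. The remaining functions are unary. By soundness and (T4), the value is therefore at least $\omega(F\cap E^*)$. So the value equals this weight, and its last $m$ bits reveal $F\cap E^*$.

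**Step 5: the separator.**

Let $Z$ be the union of the schools that

- have a terminal joined by $F\cap E^*$ to $K\cap S$, possibly by a trivial path, or
- meet a component $C$ of $G-S$ with $K'\notin\ell(C)$.

No school in $K'$ satisfies either condition. Consider a school in $K$. If it meets an unselected component $C$ with $|C|\ge2$, then $K\in\ell(C)$ and so $K'\notin\ell(C)$. Otherwise all its terminals lie in $S$ or in selected components, and the first condition holds. Thus $Z$ separates $K$ from $K'$, and its complement separates $K'$ from $K$.

**A round.** Steps 2–5 use only the following information about $F$:

- the set $S$ and its partition into labels;
- the pair $e$ and the pairs of its system;
- the at most $|S|$ passed components, and which of their neighbours they join.

There are $n^{O(1)}$ possibilities. A round tries them all and adds each resulting $Z$ and its complement. It discards any guess for which the construction is undefined. Wrong guesses only add extra sets, which is harmless in Lemma 8. This proves the claim. ∎

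## 7. Forbidden subgraphs

A tripod forest is a minor of a graph exactly when it is a subgraph of that graph.

**Proof of Theorem 2.** If $\mathcal H$ contains no tripod forest, the problem is NP-complete [8]. Otherwise the class has bounded treewidth. If its minor closure contains none of the six families, apply Theorem 1.

Suppose the closure contains a family. Consider graphs of the class annotated with a minor model of a member of that family, with one vertex marked in each branch set. Each family is $\mathrm{MSO}_2$-definable, so a tree automaton recognizes the parse trees of these annotated graphs.

The number of marks is unbounded. Hence some accepted tree has a repeated state on one branch, with a mark in between. Pumping constructs, in time polynomial in $t$, a graph of the class with a model of a member of index at least $t$.

Give weight zero to edges inside branch sets and a prohibitive weight to unused edges. This transfers the reductions of Section 2. ∎

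Theorem 3 needs one algorithm specific to unit weights.

**Lemma 13.** On graphs of bounded treewidth, unweighted Steiner Forest is polynomial-time solvable if $G-z$ has no $S_{2,2,2}$ subgraph for some vertex $z$.

*Proof.* Choose an optimal forest and an ordering of its components, with the component of $z$ last, so that the sequence of sizes is lexicographically largest. Let $K$ precede $K'$. By Lemma 8, it suffices to list polynomially many candidates for a set separating $K$ from $K'$.

The tree $K$ is a caterpillar. Let $P$ be a longest path in it, and let $A\supseteq K$ be the closed neighbourhood of $P$ in $G-z$. Call the first two and last two vertices of $P$ *outer*, and the rest its *middle*.

A neighbour of the middle in $A\setminus V(P)$ has no neighbour outside $V(P)+z$, since that would give an $S_{2,2,2}$. So the middle and these neighbours form a component of $G-z$ minus the outer vertices. Hence there are only polynomially many candidates for $A$.

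Root $K'$, choosing $z$ as the root if $z\in K'$. Call a vertex of $K'\cap A$ *inner* if it has a child. No inner vertex is adjacent to the middle. An outer vertex has at most four inner neighbours, since five would supply three disjoint parent–child edges and thus an $S_{2,2,2}$. So there are at most 16 inner vertices.

A school contained in $K'\cap A$ with no inner vertex consists of leaves. It could be reattached to $P$ at equal cost, contradicting our choice of forest. Therefore the union of the schools contained in $A$, with at most 16 schools removed, separates $K$ from $K'$. ∎

**Proof of Theorem 3.** By [2], we may assume $H$ is a tripod forest. Let $T_t$ consist of three hubs and $t$ disjoint edges whose ends are adjacent to all hubs.

By [4], the unweighted problem is NP-complete on graphs in which deleting three vertices leaves components of size at most two. These graphs are minors of the graphs $T_t$. With Section 2, this proves hardness unless $H$ is a subgraph of both $\mathrm{Theta}_t$ and $T_t$ for large $t$.

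The maximal paths and subdivided claws using a given number of hubs are as follows. They are found by placing the centre at a hub or in a gadget.

| Hubs | In $\mathrm{Theta}_t$ | In $T_t$ |
|---|---|---|
| 0 | $P_3$ | $P_2$ |
| 1 | $S_{3,3,3}$ | $S_{2,2,2}$ |
| 2 | $S_{3,3,7},\ S_{2,4,4}$ | $S_{2,2,5},\ S_{1,3,3}$ |
| 3 | none | $S_{2,2,8},\ S_{2,5,5},\ S_{1,3,6},\ S_{3,3,4}$ |

Distribute the hubs among the components of $H^\circ$ and take common subgraphs. One component gives the first six graphs in the theorem. Two components give the next three, and three components give the last. So the listed graphs $H$ are exactly the tripod forests contained in both families.

Let $H$ be listed. We check which of the other families contain it.

*Cross.* Large members contain every tripod forest.

*Bridge.* Embed $H$ in $\mathrm{Theta}_t$. Each component of $H$ minus the hubs has at most one edge to each hub. It therefore fits in an $x$–$y$ path with three inner vertices, or in a common neighbour of $x,y$ with a two-edge tail. Both are rooted minors of the bridge gadget.

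*Fork and Fork′.* Forks of the single type $(3;1,2)$ suffice. Embed $H$ in $T_t$ and consider the components left after deleting the hubs. Those attached to at most one hub fit in a fork. If one is attached to all three hubs, it is a vertex or a fork, and no other is attached to two. We then name the hubs to match it.

Otherwise at most two components are attached to two hubs. If there are two, they share one hub. At most one contains a vertex of degree three. Name the hubs of that component $1,2$. If there is no such component, give the name 3 to a hub common to all the two-hub components. Each component is now a minor of a fork, with the hubs fixed.

*Diamond.* Deleting $z$ from $\mathrm{Diamond}_t$ leaves no $S_{2,2,2}$, but leaves room for arbitrary paths and claws $S_{1,i,j}$. One further arbitrary claw can be centred at $z$. So large members contain $H$ exactly when $2S_{2,2,2}\not\subseteq H$.

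Theorem 1 now gives the weighted classification. It also gives the unweighted one unless $2S_{2,2,2}\subseteq H$. In that remaining case, $H=S_{2,2,2}+H'$, where $H'$ has just one claw component.

Suppose an $H$-subgraph-free graph $G$ has a sufficiently large Diamond minor. Then it has a large fan minor. So it contains a path and a disjoint tree, joined by many edges with distinct ends on the path. Taking a large star or comb in that tree gives a large subdivided fan or a large ladder minor. A large ladder contains $H$, so we get a subdivided fan, with centre $z$ say.

Any $S_{2,2,2}$ in $G-z$ would leave a large subdivided fan intact, and that fan contains $H'$. Hence $G-z$ has no $S_{2,2,2}$.

The algorithm therefore tests for such a vertex $z$. If one exists, it applies Lemma 13. Otherwise $G$ excludes a fixed member of each of the six families, and Theorem 1 applies. ∎
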